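\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Hilbert expansion in a disk]{A short proof of the Hilbert expansion for the Boltzmann equation in a disk with specular reflection}
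\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Ouyang and Wang proved that the hard-sphere Boltzmann equation in the unit disk, with specular reflection, has solutions given by a three-scale Hilbert expansion around a smooth compressible Euler flow. We give a shorter proof of their theorem, including the construction of the profiles. The Knudsen layer is estimated relative to a rigidly rotating Maxwellian, which removes the term created by curvature and tangential flow. One elementary lemma on the circular billiard then yields the pointwise bounds for both the Knudsen layer and the remainder.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
At small Knudsen number, a solution of the Boltzmann equation should stay close to a local Maxwellian whose parameters solve the compressible Euler equations. Caflisch \cite{Ca} turned Hilbert's formal series into a proof of this for smooth flows without boundary. Guo--Jang--Jiang \cite{GJJ} simplified his argument with the $L^2$--$L^\infty$ method of Guo \cite{Guo}.

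A wall adds a viscous layer and a Knudsen layer to the series \cite{Sone}. In a half-space, the resulting expansion was justified by Guo--Huang--Wang \cite{GHW} for specular reflection and by Jiang--Luo--Tang \cite{JLT} for diffuse reflection. At a curved wall the Knudsen layer is too rough for the curvature terms to be treated as sources, so Wu--Guo \cite{WG} and Wu \cite{Wu} kept them in the layer equation as a geometric correction. With this correction, Huang--Ouyang--Wang \cite[Theorem 1.5]{HOW} justified the expansion in a disk with specular reflection. Theirs is the only proof we know, and our purpose is to give a simpler one.

Let $B_R=\{x\in\R^2:|x|<R\}$, let $\vec n$ be the outer normal, and put $\cD=\p_t+v\cdot\nabla_x$. With Knudsen number $\e^2$, the problem is
\begin{equation}\label{BE}
\begin{cases}
\cD F^\e=\e^{-2}Q(F^\e,F^\e),& x\in B_1,\ v\in\R^2,\\
F^\e(t,x,v)=F^\e(t,x,v-2(v\cdot\vec n)\vec n),& x\in\p B_1.
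\end{cases}
\end{equation}
Here $Q(F,G)=Q^+(F,G)-F\nu[G]$, where
\[
Q^+(F,G)=\int_{\R^2}\int_{\mathbb S^1}|(v-u)\cdot\omega|F(v')G(u')\,d\omega\,du,\qquad \nu[G]=4\int_{\R^2}|v-u|G(u)\,du,
\]
$v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+v-v'$. Kinetic equations are understood in the mild sense, along almost every characteristic. For a Maxwellian $M$ we write
\[
\cB(F,G)=Q(F,G)+Q(G,F),\qquad \cL_M=-\cB(M,\cdot).
\]
Let $\ip{F,G}=\int FG\,dv$ and $\Psi=(1,v_1,v_2,|v|^2)$. We call $F$ \emph{microscopic} if $\ip{\Psi,F}=0$. Every $\cB(F,G)$ is microscopic.

\subsection{Formal Hilbert expansion}
We recall the hierarchy of \cite{HOW}. Sums over $i+j=k$ have $i,j\ge1$. Profiles with negative index, and layers with index $0$, are zero. We fix an integer $\fb$, the order of the Taylor expansions at the wall, and a smooth cut-off $\Upsilon$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

\subsubsection{Formal internal expansion}
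Let $(\rho,\fu,T)$, with $\rho>0$, be a classical solution of the compressible Euler equations on $[0,\tau]\times\overline{B_1}$ with slip at the wall (see \cite{Sc} for existence). That is,
\begin{equation}\label{Euler}
F_0=\mu=\frac{\rho}{2\pi T}e^{-|v-\fu|^2/(2T)},\qquad \ip{\Psi,\cD\mu}=0,\qquad \fu\cdot\vec n|_{\p B_1}=0.
\end{equation}
As in \cite{HOW}, we assume throughout that for some constant $T_M>0$
\begin{equation}\label{TM}
T_M<\min T\le\max T<2T_M .
\end{equation}
Put $\mu_M=(2\pi T_M)^{-1}e^{-|v|^2/(2T_M)}$ and $\ip v=(1+|v|^2)^{1/2}$, and let $X_\beta$ be the space with norm
\[
|F|_\beta=\esssup_v\ \ip v^\beta\mu_M^{-1/2}|F(v)|.
\]
The internal profiles $F_k(t,x,v)$, $k\ge1$, solve
\begin{equation}\label{int}
\cL_\mu F_k=-\cD F_{k-2}+\sum_{i+j=k}Q(F_i,F_j).
\end{equation}

\subsubsection{Formal viscous boundary layer expansion}
In polar coordinates $(r,\phi)$, let $\vec n=(\cos\phi,\sin\phi)$, $\vec\tau=(-\sin\phi,\cos\phi)$, and
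\[
z=1-r=\e y=\e^2\eta,\qquad \xi=(-v\cdot\vec n,-v\cdot\vec\tau),\qquad \Omega=\xi_2\p_{\xi_1}-\xi_1\p_{\xi_2}.
\]
The map $v\mapsto\xi$ is a rotation, so it changes neither $Q$ nor the generator of rotations $\Omega$. In these variables
\begin{equation}\label{polar}
\cD=\p_t+\xi_1\p_z-r^{-1}\xi_2(\p_\phi+\Omega),
\end{equation}
and specular reflection means evenness in $\xi_1$ at $z=0$. A superscript $0$ denotes a value at the wall. The wall Maxwellian $\mu_0=\mu|_{z=0}$ has parameters $\rho^0$, $(0,u_\tau^0)$, $T^0$ in the variable $\xi$, and we put $\cL_0=\cL_{\mu_0}$. The viscous layers $\bar F_k(t,\phi,y,\xi)$ decay as $y\to\infty$ and solve
\begin{equation}\label{vis}
\cL_0\bar F_k=\bar S_k:=-\xi_1\p_y\bar F_{k-1}-\bar\cD\bar F_{k-2}+\sum_{i+j=k}\cB(\bar G_i+\tfrac12\bar F_i,\bar F_j),
\end{equation}
where
\[
\bar\cD=\p_t-H(y)\xi_2(\p_\phi+\Omega),\qquad H(y)=\frac{\Upsilon(\e^{1/2}y)}{1-\e y},\qquad \bar G_i=\sum_{l=0}^{\fb}\frac{y^l}{l!}(\p_z^lF_{i-l})^0.
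\]
The function $H$ and its derivatives are bounded uniformly for small $\e$.

\subsubsection{Formal Knudsen boundary layer expansion}
Let $d=\e^{-\fa}$ with $0<\fa<\frac43$; the range in \cite{HOW} is $0<\fa<\frac23$. For $0<\eta<d$ put
\[
\cT=\xi_1\p_\eta-\e^2r^{-1}\xi_2\Omega,\qquad \chi=(1,r\xi_2,|\xi|^2),\qquad r=1-\e^2\eta.
\]
Then $\cT\chi=0$. The Knudsen layer problem with geometric correction is
\begin{equation}\label{K}
\begin{cases}
(\cT+\cL_0)F=S,\qquad 0<\eta<d,\\
F(0,\cdot)+g\ \text{ is even in }\xi_1,\qquad F(d,\xi)=0\ \text{ for }\xi_1<0.
\end{cases}
\end{equation}
The layer $\hat F_k(t,\phi,\eta,\xi)$ is its solution for $g=F_k^0+\bar F_k^0$ and
\begin{equation}\label{Shat}
\begin{gathered}
S=\hat S_k:=-(\p_t-r^{-1}\xi_2\p_\phi)\hat F_{k-2}+\sum_{i+j=k}\cB(\hat G_i+\tfrac12\hat F_i,\hat F_j),\\
\hat G_i=\sum_{l=0}^{\fb}\frac{\eta^l}{l!}\big(\p_z^lF_{i-2l}+\p_y^l\bar F_{i-l}\big)^0.
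\end{gathered}
\end{equation}
Write $\|F\|_{\beta,\sigma}=\esssup_{0<\eta<d}e^{\sigma\eta}|F(\eta)|_\beta$.

\begin{Theorem}\label{thmK}
There is $\sigma_*>0$ such that the following holds for $\beta\ge0$, $0<\sigma<\sigma'\le\sigma_*$ and all small $\e$. Let $\mathcal N:=\|S\|_{\beta-1,\sigma'}+|g|_\beta+|\Omega g|_\beta<\infty$, and suppose that
\begin{equation}\label{solv}
\ip{\xi_1\chi^0,g}=\int_0^dr\ip{\chi,S}\,d\eta.
\end{equation}
Then \eqref{K} has a unique solution with $\|F\|_{\beta,\sigma}<\infty$, and $\|F\|_{\beta,\sigma}\le C\mathcal N$ with $C$ independent of $\e,t,\phi$.
\end{Theorem}

Condition \eqref{solv}, imposed at each order, supplies the boundary conditions for $F_k$ and $\bar F_k$. In \cite{HOW} the layer is written as the sum of two terms. One is explicit, vanishes at $\eta=d$ and carries the moments of $\hat S_k$. The other has zero flux of mass, angular momentum and energy. Their sum solves \eqref{K} and \eqref{solv}, so the profiles are the same as ours.

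\subsection{Truncated Hilbert expansion and main result}
We look for a solution of the form
\begin{equation}\label{exp}
F^\e=\mu+\sum_{k=1}^N\e^k\big\{F_k+\bar F_k+\Upsilon(\eta/d)\hat F_k\big\}+\e^5F_R^\e.
\end{equation}
The free data at order $k$ are the initial values of two vectors defined in Section \ref{sec2}: the macroscopic part $U_k$ of $F_k$, and the tangential velocity and temperature $\alpha_k$ of $\bar F_k$. We impose the hypothesis of \cite[Proposition 5.1]{HOW}.

\smallskip
\noindent{\bf (H)} \emph{For sufficiently large integers $s_0\gg s_1\gg\dots\gg s_N$, the Euler solution is of class $C^{s_0}$. For $1\le k\le N$, the data $U_k(0)$ and $\ip y^{s_k}\alpha_k(0)$ are bounded in $H^{s_k}$, uniformly in $\e$, and satisfy the corresponding compatibility conditions at the wall.}
\smallskip

As in \cite{HOW}, these integers are finite and are not optimized.

\begin{Theorem}\label{main}
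Let $\mathbf k\ge0$, $N\ge6$, $\fb\ge5$, and assume \eqref{TM} and {\rm(H)}. For each $C_0$ there are $\e_0,C>0$ such that the following holds for $0<\e\le\e_0$. The profiles $F_k,\bar F_k,\hat F_k$, $1\le k\le N$, exist on $[0,\tau]$. If $F^\e(0)\ge0$ has the form \eqref{exp} with
\[
\Big\|\frac{F_R^\e}{\sqrt\mu}(0)\Big\|_{L^2_{x,v}}+\e^3\Big\|\frac{\ip v^{\mathbf k}F_R^\e}{\sqrt{\mu_M}}(0)\Big\|_{L^\infty_{x,v}}\le C_0,
\]
then \eqref{BE} has a unique solution $F^\e\in L^\infty([0,\tau]\times B_1;X_0)$. It is nonnegative and has the form \eqref{exp} with
\begin{equation}\label{mainest}
\sup_{0\le t\le\tau}\Big\{\Big\|\frac{F_R^\e}{\sqrt\mu}(t)\Big\|_{L^2_{x,v}}+\e^3\Big\|\frac{\ip v^{\mathbf k}F_R^\e}{\sqrt{\mu_M}}(t)\Big\|_{L^\infty_{x,v}}\Big\}\le C.
\end{equation}
\end{Theorem}

\begin{remark}
For $\mathbf k\ge6$ this is \cite[Theorem 1.5]{HOW}. It gives the Euler limit $|F^\e-\mu|_{\mathbf k}\le C\e$. By Lemma \ref{apriori}, the theorem also holds with $\e^2$ in place of $\e^3$ in both hypothesis and conclusion. The auxiliary results of \cite{HOW} state further properties of the layers, such as continuity off the grazing set. These are not part of the main theorem, and we neither use nor prove them.
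\end{remark}

\subsection{Key points of the proof}

\subsubsection{The rotating Maxwellian}
Since $\cT\mu_0\ne0$, the substitution $F=\sqrt{\mu_0}f$ produces the term $\frac{\e^2u_\tau^0}{2T^0r}\xi_1\xi_2f$, which grows faster than the collision frequency. This is the main obstacle in \cite{HOW}, and a similar term occurs in \cite{AEMN}. We use instead
\begin{equation}\label{rot}
m(\eta,\xi)=\frac{\rho^0}{2\pi T^0}\exp\Big\{-\frac{|\xi|^2-2u_\tau^0\,r\xi_2+|u_\tau^0|^2}{2T^0}\Big\}.
\end{equation}
This is a Maxwellian in $\xi$ and a function of $\chi$, so $\cT m=0$ and the term never appears. One closed $L^2$ estimate for $\cT+\cL_m$ gives both existence and decay, and $\cL_0-\cL_m$ is a small perturbation. Rotating Maxwellians are classical equilibria, used for the evolution problem in \cite{KY,GJZ}. The analogous choice for a Milne problem with a potential force is in \cite{CME}. Our use of conserved fluxes follows \cite{BCN,GPS,HOW}.

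\subsubsection{One pointwise estimate, used twice}
On the scale of the mean free path, the Knudsen layer and the remainder are both transported by the billiard in the disk of radius $\e^{-2}$. In bounded time, most trajectories in this disk are reflected at most once. This observation is the stretching method of Guo--Jung--Zhou \cite{GJZ}. For one reflection in a circle, the mirror equation of optics gives the Jacobian, and Alhazen's problem bounds the multiplicity by four. The double Duhamel argument of \cite{Guo} then gives Lemma \ref{Linf}. Its right side is local in $x$, so it applies to both problems. It replaces the two analyses of characteristics in \cite[Lemmas 4.3, 4.5, 5.4 and 5.5]{HOW}.

\subsubsection{Symmetric form of the fluid equations}
The profiles are constructed in the order found in \cite{GHW}. We keep the coefficients of the fluid systems as Gram matrices of collision invariants. Parity then reveals their structure, and the explicit computations of \cite[Sections 6.1 and 6.2]{HOW} are not needed.

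\smallskip
Sections \ref{sec2} and \ref{sec3} derive and solve the fluid systems. Section \ref{sec4} proves Theorem \ref{thmK}, and Section \ref{sec5} proves Theorem \ref{main}. The Appendix contains the estimates on $Q$. Apart from textbook facts, we quote only the coercivity of $\cL_M$ \cite{Mo} and the existence theorem for linear symmetric hyperbolic systems \cite{Se}.

\smallskip
\noindent{\bf Notations.} Constants $C,c>0$ do not depend on $\e$. Given a Maxwellian $M$, we split $F=\mathbf PF+F^\perp$ with $\mathbf PF\in\operatorname{span}(\Psi M)$ and $F^\perp$ microscopic, and we put
\[
\|F\|^2=\int F^2M^{-1}dv,\qquad \|F\|_\nu^2=\int\ip vF^2M^{-1}dv.
\]
We take $M=\mu$ in the interior, $M=\mu_0$ in the viscous layer, and $M=m$ in Section \ref{sec4}.

An internal, viscous or Knudsen function is \emph{regular} if, respectively,
\[
\p_{t,x}^j\Omega^lF,\qquad \ip y^n\p_{t,\phi,y}^j\Omega^l\bar F,\qquad e^{\sigma\eta}\p_{t,\phi}^j\hat F
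\]
are bounded in $X_\beta$, uniformly for small $\e$, for all $j,l,n,\beta$ and all $\sigma<\sigma_*$. Derivatives are taken in norm. We use the same word for coefficients and boundary data, omitting the absent variables.

In each lemma below, any finite set of these bounds for the output requires only finitely many bounds for the input and the Euler solution, finitely many compatibility conditions, and one smallness condition on $\e$. The proof of Theorem \ref{main} has finitely many steps and uses finitely many bounds. This determines the integers in (H), and we do not count derivatives further.

\section{Reformulation and boundary conditions}\label{sec2}

\subsection{The collision operator}
The next two lemmas are of classical type \cite{Gr} and are proved in the Appendix. Let $X_\beta^\perp$ be the microscopic subspace of $X_\beta$.

\begin{Lemma}\label{ker}
Let $M$ be a Maxwellian of temperature $T$, and let $w=\ip v^\beta e^{a|v|^2}$ with $\beta\ge0$ and $0<a<\frac1{2T}$. Then, for $F\ge0$,
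\[
w\big\{Q^+(F,M)+Q^+(M,F)+M\nu[F]\big\}(v)\le\int\kappa(v,u)(wF)(u)\,du,
\]
where, with $C_1,c_1>0$ locally uniform in $M$,
\begin{equation}\label{kappa}
\kappa(v,v+\varrho\omega)=C_1\frac{\ip v}{\varrho}e^{-c_1\varrho^2-c_1(v\cdot\omega)^2},\qquad \varrho>0,\ \omega\in\mathbb S^1.
\end{equation}
Moreover $\sup_v\int\kappa(v,u)\,du<\infty$.
\end{Lemma}

\begin{Lemma}\label{coll}
Let $\beta\ge0$, and let $M$ range over a compact set of Maxwellians with temperature in $(T_M,2T_M)$. Then $\nu[M]\ge\nu_0\ip v$ for some $\nu_0>0$, the operator $\cL_M$ is symmetric in $L^2(M^{-1}dv)$, and
\begin{gather}
\ip{\cL_MF,F/M}\ge c_0\|F^\perp\|_\nu^2,\label{coer}\\
|\ip{Q(F,G),G'/M}|\le C\|F\|_\nu\|G\|_\nu\|G'\|_\nu,\qquad |Q(F,G)|_{\beta-1}\le C|F|_\beta|G|_\beta.\label{bil}
\end{gather}
The map $\cL_M:X_\beta^\perp\to X_{\beta-1}^\perp$ is an isomorphism, and $\cL_\mu^{-1}$, $\cL_0^{-1}$ preserve regularity.
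\end{Lemma}

Thus \eqref{int} and \eqref{vis} determine $F_k^\perp$ and $\bar F_k^\perp$, provided their right sides are microscopic. Together with \eqref{solv}, this leaves three families of conditions:
\begin{gather}
\ip{\Psi,\cD F_k}=0,\tag{$\mathrm I_k$}\\
\p_y\ip{\xi_1\Psi,\bar F_k}+\ip{\Psi,\bar\cD\bar F_{k-1}}=0,\tag{$\mathrm V_k$}\\
\ip{\xi_1\chi^0,F_k^0+\bar F_k^0}=-\int_0^d\ip{\chi,(r\p_t-\xi_2\p_\phi)\hat F_{k-2}}\,d\eta.\tag{$\mathrm B_k$}
\end{gather}
Condition $(\mathrm I_k)$ allows us to solve for $F_{k+2}^\perp$, condition $(\mathrm V_k)$ for $\bar F_{k+1}^\perp$, and condition $(\mathrm B_k)$ for $\hat F_k$.

\subsection{Reformulation of internal solutions}
Write $F_k=(U_k\cdot\Psi)\mu+F_k^\perp$, and let $U_k'\in\R^2$ be the coefficient of $v$ in $U_k\cdot\Psi$. Then $(\mathrm I_k)$ reads
\begin{equation}\label{hyp}
\p_t(A_0U_k)+\sum_{j=1}^2\p_{x_j}(A_jU_k)=-\ip{\Psi,\cD F_k^\perp},
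\end{equation}
with $A_0=\ip{\Psi\otimes\Psi,\mu}$ and $A_j=\ip{v_j\Psi\otimes\Psi,\mu}$. At the wall,
\begin{equation}\label{hypbc}
\ip{\xi_1,F_k^0}=-\rho^0T^0\,U_k'\cdot\vec n.
\end{equation}

\subsection{Reformulation of viscous boundary layers}
Put
\[
\psi=\big(\xi_2-u_\tau^0,\ \xi_1^2+(\xi_2-u_\tau^0)^2-4T^0\big).
\]
Then $(1,\xi_1,\psi)$ is a basis of the collision invariants, and $(1,\psi)$ has the same span as $\chi^0$. We take the components of $(\mathrm V_k)$ and $(\mathrm B_k)$ in these bases. The functions $\xi_1\psi\mu_0$ are microscopic, because they are odd in $\xi_1$ and $\ip{\xi_1^2\psi,\mu_0}=0$. Write
\[
\bar F_k=(p_k+q_k\xi_1+\alpha_k\cdot\psi)\mu_0+\bar F_k^\perp.
\]
In the notation of \cite{HOW}, $\alpha_k=(\bar u_k\cdot\vec\tau/T^0,\ \bar\theta_k/(2T^0)^2)$. The fluxes are
\begin{equation}\label{flux}
\begin{gathered}
\ip{\xi_1,\bar F_k}=\rho^0T^0q_k,\qquad \ip{\xi_1^2,\bar F_k}=\rho^0T^0p_k+\ip{\xi_1^2,\bar F_k^\perp},\\
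\ip{\xi_1\psi,\bar F_k}=\ip{\xi_1\psi,\bar F_k^\perp},\qquad \ip{\xi_1\psi,F_k^0}=\ip{\xi_1\psi,(F_k^\perp)^0}.
\end{gathered}
\end{equation}
In particular, $(\mathrm V_k)$ and $(\mathrm B_k)$ do not involve $\alpha_k$.

\begin{Lemma}\label{vislem}
Suppose that $F_j,\bar F_j$, $j\le k$, are known and regular, except for $\alpha_k$. Suppose also that $(\mathrm V_k)$ holds, that $F_1^0$ is even in $\xi_1$, and that $\bar F_1=(\alpha_1\cdot\psi)\mu_0$. Define $\bar F_{k+1}^\perp$ by \eqref{vis}. Then
\begin{equation}\label{fick}
\ip{\xi_1\psi,\bar F_{k+1}^\perp}=y\mathsf E\alpha_k-\mathsf D\p_y\alpha_k+f_1,
\end{equation}
and the $\psi$-components of $(\mathrm V_{k+1})$ form the system
\begin{equation}\label{par}
\mathsf A\p_t\alpha_k-H\mathsf B\p_\phi\alpha_k+\mathsf C\alpha_k+\p_y(y\mathsf E\alpha_k-\mathsf D\p_y\alpha_k)=f_2.
\end{equation}
Here $f_1,f_2$ are known and regular. The matrices $\mathsf A,\mathsf B,\mathsf D,\mathsf E$ are symmetric and depend only on $(t,\phi)$, and $\mathsf A,\mathsf D$ are positive definite. All five matrices are bounded together with their derivatives.
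\end{Lemma}

\begin{proof}
The part of $\bar S_{k+1}$ that contains $\alpha_k$ is
\[
-\xi_1\mu_0\,\psi\cdot\p_y\alpha_k+\cB\big(y(\p_z\mu)^0+F_1^0+\theta\bar F_1,\ (\alpha_k\cdot\psi)\mu_0\big),
\]
with $\theta=\frac12$ if $k=1$ and $\theta=1$ otherwise. The operators $\cB$ and $\cL_0^{-1}$ commute with $\xi_1\mapsto-\xi_1$. Hence only the odd part of the first argument of $\cB$ contributes to \eqref{fick}. Since $\p_z\log\mu$ is a collision invariant, this odd part is $y\,a(t,\phi)\xi_1\mu_0$ for some smooth $a$.

For collision invariants $\varphi,\varphi'$, differentiate $Q(M,M)=0$ with $M=\mu_0e^{s\varphi+s'\varphi'}$ in $s$ and $s'$. This gives the known identity $\cB(\varphi\mu_0,\varphi'\mu_0)=\cL_0(\varphi\varphi'\mu_0)$; cf.\ \cite{BGL}. As $\xi_1\psi\mu_0$ is microscopic, \eqref{fick} follows with
\[
\mathsf D_{ij}=\ip{\xi_1\psi_i,\cL_0^{-1}(\xi_1\psi_j\mu_0)},\qquad \mathsf E_{ij}=a\ip{\xi_1^2\psi_i\psi_j,\mu_0}.
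\]
Substitution in $(\mathrm V_{k+1})$ gives \eqref{par} with
\[
\mathsf A_{ij}=\ip{\psi_i\psi_j,\mu_0},\qquad \mathsf B_{ij}=\ip{\xi_2\psi_i\psi_j,\mu_0},\qquad \mathsf C_{ij}=\ip{\psi_i,\bar\cD(\psi_j\mu_0)}.
\]
The matrix $\mathsf D$ is symmetric and positive definite by Lemma \ref{coll}. Every term of $f_1,f_2$ contains a known viscous factor, so $f_1,f_2$ are regular.
\end{proof}

\section{Estimates for the linear hyperbolic and parabolic systems}\label{sec3}

\subsection{The hyperbolic system}
We use the following theorem \cite{Se}. Consider a linear symmetric hyperbolic system with sufficiently smooth coefficients in a smooth bounded domain. Assume that the boundary matrix has constant rank on the boundary, and that the boundary condition confines the solution to a smooth family of maximal nonnegative subspaces for this matrix. Let the source and initial data lie in $H^{2s}$ and be compatible to order $2s-1$. Then there is a unique solution. It lies in the anisotropic Sobolev space $H^{2s}_*\subset H^s$, with norm bounded by that of the data.

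\begin{Lemma}\label{hyplem}
The system \eqref{hyp}, with $U_k'\cdot\vec n$ prescribed on the wall, has a unique regular solution on $[0,\tau]$ for regular compatible data.
\end{Lemma}

\begin{proof}
After subtracting an extension of the boundary data, the condition is $U'\cdot\vec n=0$. The matrices $A_j$ are symmetric and $A_0>0$. At the wall write $U\cdot\Psi=q\xi_1+\varphi$, with $q=-U'\cdot\vec n$ and $\varphi$ even in $\xi_1$. The boundary form is
\[
-\ip{\xi_1(U\cdot\Psi)^2,\mu_0}=-2q\ip{\xi_1^2\varphi,\mu_0}.
\]
It is the product of two independent linear forms. So it has rank two, and $\{q=0\}$ is maximal nonnegative.
\end{proof}

\subsection{The parabolic system}
We follow the weighted energy method of \cite{GHW}.

\begin{Lemma}\label{parlem}
The system \eqref{par}, with $\p_y\alpha_k|_{y=0}=b$ prescribed, has a unique regular solution on $[0,\tau]$ for regular compatible data.
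\end{Lemma}

\begin{proof}
We drop the index $k$. Let $\tilde\alpha$ be the Taylor polynomial in $t$, of high order, computed from the equation and the initial data. Subtract $\tilde\alpha+y\Upsilon(y)(b-\p_y\tilde\alpha|_{y=0})$. By compatibility, we may then assume that $\alpha(0)=0$, that $b=0$, and that $f_2$ vanishes to high order at $t=0$.

For $|j|\le n$, the function $\alpha^j=\p_{t,\phi}^j\alpha$ satisfies
\[
\mathsf A\p_t\alpha^j-H\mathsf B\p_\phi\alpha^j+\p_y(y\mathsf E\alpha^j-\mathsf D\p_y\alpha^j+\Gamma_j)=\p^jf_2+O\Big(\sum_{|i|\le n}|\alpha^i|\Big),
\]
where $\Gamma_j=y[\p^j,\mathsf E]\alpha-[\p^j,\mathsf D]\p_y\alpha$. This term vanishes at $y=0$ and contains fewer than $n$ tangential derivatives. Put $\mathcal E_{-1,l}=0$ and
\[
\mathcal E_{n,l}=\sum_{|j|\le n}\Big\{\sup_t\|\ip y^l\alpha^j\|_{L^2_{\phi,y}}^2+\|\ip y^l\p_y\alpha^j\|_{L^2_{t,\phi,y}}^2\Big\}.
\]
Multiply by $\ip y^{2l}\alpha^j$ and integrate by parts. There is no boundary term. By symmetry, the terms with $\mathsf B$ and $y\mathsf E$ contribute $O(\|\ip y^l\alpha^j\|_{L^2}^2)$. Gronwall's inequality gives
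\[
\mathcal E_{n,l}\le C\mathcal E_{n-1,l+1}+C\sum_{|j|\le n}\|\ip y^l\p^jf_2\|_{L^2_{t,\phi,y}}^2.
\]
This bounds every $\mathcal E_{n,l}$ by induction on $n$, and it gives uniqueness.

For existence, add $-\delta\p_\phi^2\alpha$ and replace $y\mathsf E$ by $y(1+\delta y)^{-1}\mathsf E$. This is a uniformly parabolic Neumann problem with bounded smooth coefficients, so it is solvable. The estimates above hold uniformly in $\delta$, and a weak limit as $\delta\to0$ solves \eqref{par}. Solving \eqref{par} for $\p_y^2\alpha$ bounds the higher normal derivatives inductively. Sobolev embedding completes the proof.
\end{proof}

\section{Existence and decay of the Knudsen boundary layer}\label{sec4}

\subsection{A pointwise estimate in a large disk}
Let $(X_s,V_s)(x,v)$ be the billiard trajectory in $B_R$ through $(x,v)$, followed backward for time $s$. This flow preserves $|v|$ and Lebesgue measure.

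\begin{Lemma}\label{billiard}
Let $x\in B_R$ and $s,n>0$, and let $g\ge0$ be a bounded Borel function on $B_R$. Then
\[
\int_{|v|\le n}g(X_s(x,v))\,dv\le\frac9{s^2}\int_{B_R\cap\{|x'-x|\le ns\}}g(x')\,dx'+\frac{\pi n^3s}{R}\sup g.
\]
\end{Lemma}

\begin{proof}
Use complex notation and write $v=-(\ell/s)e^{i\vartheta}$, so that $\ell\le ns$ and $dv=s^{-2}\ell\,d\ell\,d\vartheta$. Then $X=X_s$ is the point at arclength $\ell$ on the reflected ray leaving $x$ in the direction $e^{i\vartheta}$. Let $P=Re^{i\varphi}=x+\ell_1e^{i\vartheta}$ be its first reflection point. Every full chord of this ray has length $2L$, where
\[
L=R\cos(\vartheta-\varphi)=\big(R^2-|x|^2\sin^2(\vartheta-\arg x)\big)^{1/2}\ge R|\cos(\vartheta-\arg x)|.
\]
The angles with $L<ns$ have measure at most $2\pi ns/R$, and they give the last term. For the other angles there is at most one reflection. The unreflected part $\ell<\ell_1$ contributes at most $s^{-2}\int g$.

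For $\ell>\ell_1$ we have $X=P-(\ell-\ell_1)e^{i(2\varphi-\vartheta)}$. Differentiating the two expressions for $P$ gives $L\,\p_\vartheta\varphi=\ell_1$. Hence
\[
\Big|\det\frac{\p X}{\p(\ell,\vartheta)}\Big|=\big|L\,\p_\vartheta\varphi-(\ell-\ell_1)(2\p_\vartheta\varphi-1)\big|=\Big|\ell-\frac{2\ell_1(\ell-\ell_1)}L\Big|\ge\frac\ell2,
\]
because $4\ell_1(\ell-\ell_1)\le\ell^2\le\ell L$. To count preimages, note that $(P-x)(P-X)e^{-2i\varphi}$ is real, so
\[
\operatorname{Im}\big\{xXe^{-2i\varphi}-R(x+X)e^{-i\varphi}\big\}=0.
\]
For $X\ne-x$ this is a nonzero trigonometric polynomial in $\varphi$ of degree at most two. It has at most four zeros, and $X$ and $\varphi$ determine $(\ell,\vartheta)$. By the area formula, the reflected part contributes at most $8s^{-2}\int g$.
\end{proof}

\begin{Lemma}\label{Linf}
Let $\nu_*>0$, and let $\kappa$ be as in \eqref{kappa}. There are $R_0,\Lambda,C$ with the following property. Let $R\ge R_0$, let $h\ge0$ be bounded on $\R\times B_R\times\R^2$, and suppose that, for a constant $h_*\ge0$ and almost everywhere,
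\begin{equation}\label{sub}
h(t,x,v)\le h_*+\int_0^\infty e^{-\nu_*\ip vs}\int\kappa(V_s,u)h(t-s,X_s,u)\,du\,ds.
\end{equation}
Then
\[
\|h\|_{L^\infty}\le Ch_*+C\esssup_{t}\,\sup_x\int_{B_R\cap\{|x'-x|\le\Lambda\}}\int_{|u|\le\Lambda}h(t,x',u)\,du\,dx'.
\]
\end{Lemma}

\begin{proof}
For each $\delta>0$ there is $n_\delta$ such that
\[
\int\big(\kappa(v,u)-n_\delta\mathbf 1_{|u|\le n_\delta}\big)_+du\le\delta\nu_*\ip v\qquad\text{for all }v.
\]
For large $v$ this holds because $\int\kappa\,du\le C$. For bounded $v$ it holds because $\kappa$ is dominated by a fixed integrable function of $u-v$. With $g_\delta(t,x)=\int_{|u|\le n_\delta}h\,du$, we deduce
\begin{equation}\label{sub2}
h(t,x,v)\le h_*+\delta\|h\|_{L^\infty}+n_\delta\int_0^\infty e^{-\nu_*s}g_\delta(t-s,X_s)\,ds.
\end{equation}
The choice $\delta=\frac12$ gives $\|h\|_{L^\infty}\le2h_*+C\|g_{1/2}\|_{L^\infty}$.

To bound $g_{1/2}$, integrate \eqref{sub2}, with a smaller $\delta$, over $|v|\le n:=n_{1/2}$. Use Lemma \ref{billiard} for $\gamma\le s\le1/\gamma$, and use $g_\delta\le C_\delta\|h\|_{L^\infty}$ for the other $s$. The result is
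\[
\|h\|_{L^\infty}\le Ch_*+\Big\{C\delta+C_\delta\Big(\gamma+\frac1R\Big)\Big\}\|h\|_{L^\infty}+\frac{C_\delta}{\gamma^2}\esssup_t\,\sup_x\int_{B_R\cap\{|x'-x|\le n/\gamma\}}g_\delta(t,x')\,dx'.
\]
Choose first $\delta$, and then $\gamma$ and $R_0$, so that the braces are at most $\frac12$.
\end{proof}

\subsection{A priori estimates}
Let $\mathscr X$ be the Banach space of functions $F(\eta,\xi)$ such that $\|F\|_{\beta,\sigma}+\|\cT F\|_{\beta-1,\sigma}<\infty$, $F(0,\cdot)$ is even in $\xi_1$, and $F(d,\xi)=0$ for $\xi_1<0$. The Maxwellians \eqref{rot} have temperature $T^0$ and lie in a compact set independent of $\e$. Taking $M=m(\eta)$ in the norms and projections, put
\[
\tn F^2=\int_0^de^{2\sigma\eta}\|F\|^2d\eta,\qquad J[S](\eta)=\int_0^\eta r\ip{\chi,S}\,d\eta'.
\]
We define $\tn F_\nu$, and $\tn J$ for functions of $\eta$ alone, in the same way. Integration by parts in $\xi$ gives Green's formula
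\begin{equation}\label{green}
\frac d{d\eta}\big(r\ip{\xi_1,\Phi}\big)=r\ip{1,\cT\Phi}.
\end{equation}
By \eqref{TM}, all functions to which we apply it have Gaussian decay.

\begin{Lemma}\label{L2K}
There is $\sigma_*\in(0,\nu_0/2]$ such that the following holds for $0<\sigma\le\sigma_*$ and small $\e$. If $F\in\mathscr X$ and $(\cT+\cL_m)F=S$, then
\[
\tn F\le C\big(\tn S+\tn{J[S]}\big).
\]
\end{Lemma}

\begin{proof}
\step{1. The microscopic part.} Since $\cT\chi=0$ and $F(0,\cdot)$ is even, \eqref{green} gives $r\ip{\xi_1\chi,F}=J:=J[S]$. Since $\cT m=0$, it also gives, for $E=r\ip{\xi_1,F^2/m}$,
\begin{equation}\label{energy}
E'+2r\ip{\cL_mF,F/m}=2r\ip{S,F/m},\qquad E(0)=0,\qquad E(d)=r\ip{|\xi_1|,F^2/m}\big|_{\eta=d}\ge0.
\end{equation}
Write $\mathbf PF=(\varphi+q\xi_1)m$, with $\varphi$ in the span of $\chi$. Then $|q|\le C|J|\le C\|F\|$. As $\varphi^2m$ is even in $\xi_1$,
\[
|E|=r\big|2\ip{\xi_1\varphi,F}+\ip{\xi_1,(F-\varphi m)^2/m}\big|\le C|J|\,\|F\|+C\|F^\perp\|_\nu^2.
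\]
Integrate $(e^{2\sigma\eta}E)'$ over $(0,d)$, using \eqref{energy} and \eqref{coer}. For $\sigma_*$ small, the dissipation absorbs $C\sigma\tn{F^\perp}_\nu^2$, and
\begin{equation}\label{micro}
e^{2\sigma d}E(d)+\tn{F^\perp}_\nu^2\le C\big(\tn S+\tn J\big)\tn F.
\end{equation}

\step{2. The macroscopic part.} Let $I=r\ip{\xi_1^2\Psi,F}$, with $\Psi=\Psi(\xi)$. The Gram matrix $\ip{\xi_1^2\Psi\otimes\Psi,m}$ is uniformly positive definite, so $\|F\|\le C(|I|+\|F^\perp\|)$. By \eqref{green} and \eqref{bil},
\[
|I'|=r\big|\ip{\cT(\xi_1\Psi),F}+\ip{\xi_1\Psi,S-\cL_mF^\perp}\big|\le C\big(\e^2\|F\|+\|S\|+\|F^\perp\|_\nu\big).
\]
Also $|I(d)|^2\le CE(d)$. Write $I(\eta)=I(d)-\int_\eta^dI'$. Young's convolution inequality gives $\tn I\le\sigma^{-1/2}e^{\sigma d}|I(d)|+\sigma^{-1}\tn{I'}$. Hence
\[
\tn F\le C_\sigma\big(e^{\sigma d}E(d)^{1/2}+\tn{F^\perp}_\nu+\tn S+\e^2\tn F\big).
\]
Absorb the last term and insert \eqref{micro}.
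\end{proof}

For the pointwise bound, take $R=\e^{-2}$ and regard $F$ as a rotation-invariant function of $(x,v)$ on the annulus $R-d<|x|<R$, through $\eta=R-|x|$. Then $\cT=v\cdot\nabla_x$. Put $K=\nu[m]-\cL_m$. For $\lambda\ge0$ and bounded $F$, the equation $(\cT+\lambda+\cL_m)F=S$ with the boundary conditions of $\mathscr X$ is equivalent to
\begin{equation}\label{duh}
F(x,v)=\int_0^{s_d}\exp\Big\{-\int_0^s(\lambda+\nu[m])(X_{s'},V_{s'})\,ds'\Big\}(KF+S)(X_s,V_s)\,ds.
\end{equation}
Here $s_d\in(0,\infty]$ is the first time at which the trajectory reaches $\eta=d$. If $s_d=\infty$, no term remains at infinity because $\nu[m]\ge\nu_0$.

\begin{Lemma}\label{LinfK}
Let $0<\sigma\le\sigma_*$ and let $\e$ be small. If $F\in\mathscr X$ and $(\cT+\lambda+\cL_m)F=S$, then, uniformly in $\lambda\ge0$,
\[
\|F\|_{\beta,\sigma}\le C\big(\|S\|_{\beta-1,\sigma}+\tn F\big).
\]
\end{Lemma}

\begin{proof}
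Let $h=e^{\sigma\eta}\ip v^\beta\mu_M^{-1/2}|F|$ on the annulus, and $h=0$ on the rest of $B_R$. Along a trajectory, $\eta$ changes by at most $s|v|$ in time $s$. So \eqref{duh} and Lemma \ref{ker} give \eqref{sub}, with $\nu_*=\nu_0/2$ and $h_*=C\|S\|_{\beta-1,\sigma}$. A circle meets a disk of radius $\Lambda$ in an arc of length at most $2\pi\Lambda$. Hence, by polar coordinates and the Cauchy--Schwarz inequality, the local integral in Lemma \ref{Linf} is at most $C\tn F$.
\end{proof}

\subsection{Proof of Theorem \ref{thmK}}
\ \par
\step{1. The operator $\cT+\cL_m$.} By Lemma \ref{ker}, $K$ is bounded on $X_\beta$. So \eqref{duh} is solved by contraction when $\lambda$ is large. Now let $\lambda\ge0$ be arbitrary, and let $F\in\mathscr X$ solve $(\cT+\lambda+\cL_m)F=S$. Integrating \eqref{energy}, with source $S-\lambda F$, gives
\[
\lambda\int_0^dr\|F\|^2d\eta\le\int_0^dr\|S\|\,\|F\|\,d\eta.
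\]
Thus $\tn{S-\lambda F}\le C_d\tn S$, where $C_d$ may depend on $d$ but not on $\lambda$. Lemma \ref{L2K} gives $\tn F\le C_d\tn S$, and Lemma \ref{LinfK} gives $\|F\|_{\beta,\sigma}\le C_d\|S\|_{\beta-1,\sigma}$. By the method of continuity in $\lambda$, the operator $\cT+\cL_m$ is an isomorphism from $\mathscr X$ onto $L^\infty(0,d;X_{\beta-1})$. At $\lambda=0$ the same two lemmas give the uniform bound
\begin{equation}\label{inv}
\|(\cT+\cL_m)^{-1}S\|_{\beta,\sigma}\le C\big(\|S\|_{\beta-1,\sigma}+\tn S+\tn{J[S]}\big).
\end{equation}

\step{2. The operator $\cT+\cL_0$.} We have $\cL_0-\cL_m=\cB(m-\mu_0,\cdot)$ and $|m-\mu_0|_\beta\le C\e^2d$. The values of this operator are microscopic, so $J$ vanishes on them. Since $\tn S\le Cd^{1/2}\|S\|_{\beta-1,\sigma}$, \eqref{bil} and \eqref{inv} give
\[
\|(\cT+\cL_m)^{-1}(\cL_0-\cL_m)F\|_{\beta,\sigma}\le C\e^2d^{3/2}\|F\|_{\beta,\sigma}\le\tfrac12\|F\|_{\beta,\sigma}
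\]
for small $\e$, because $\fa<\frac43$. By a Neumann series, $\cT+\cL_0$ is also an isomorphism and satisfies \eqref{inv}.

\step{3. The boundary data.} A function $F$ solves \eqref{K} exactly when $F^c=F+\Upsilon(\eta)g$ lies in $\mathscr X$ and
\begin{equation}\label{lift}
(\cT+\cL_0)F^c=S^c:=S+(\cT+\cL_0)(\Upsilon g).
\end{equation}
Here $\|S^c\|_{\beta-1,\sigma'}\le C\mathcal N$. By \eqref{green}, condition \eqref{solv} says that $J[S^c](d)=0$. Integrating from $d$, we get $|J[S^c](\eta)|\le C\mathcal Ne^{-\sigma'\eta}$. Since $\sigma<\sigma'$, the right side of \eqref{inv} for $S^c$ is at most $C\mathcal N$. \qed

\begin{Corollary}\label{corK}
If $S$ and $g$ are regular and satisfy \eqref{solv} for all $(t,\phi)$, then the solution of \eqref{K} is regular.
\end{Corollary}

\begin{proof}
The space $\mathscr X$ does not depend on $(t,\phi)$, and the isomorphism $\cT+\cL_0$ depends smoothly on these variables. So $F^c$ is smooth in them. Its derivative $\p_{t,\phi}^jF^c$ solves \eqref{lift} with source $\p^jS^c$ plus microscopic terms $\cB(\p^i\mu_0,\p^{j-i}F^c)$, $i\ne0$. This source still has $J(d)=0$, since $\chi$ does not depend on $(t,\phi)$. Apply Step 3 inductively, decreasing $\sigma$ slightly each time.
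\end{proof}

\section{Construction of the Hilbert expansion and remainder estimate}\label{sec5}

\subsection{Construction of the profiles}

\begin{Proposition}\label{prof}
Under {\rm(H)}, there are regular profiles $F_k,\bar F_k,\hat F_k$, $1\le k\le N$, which solve \eqref{int}, \eqref{vis} and \eqref{K}--\eqref{solv} on $[0,\tau]$ with the given data $U_k(0),\alpha_k(0)$.
\end{Proposition}

\begin{proof}
Suppose that the profiles of index less than $k$ are known and satisfy $(\mathrm I_j)$, $(\mathrm V_j)$, $(\mathrm B_j)$ for $j<k$. Suppose also that $F_k^\perp,\bar F_k^\perp$ have been found from \eqref{int} and \eqref{vis}, and that the $\psi$-components of $(\mathrm V_k)$ and $(\mathrm B_k)$ hold. By \eqref{flux}, these components involve only known functions. For $k=1$ all this is true, with $F_1^\perp=\bar F_1^\perp=0$, by \eqref{Euler}.

\step{1.} Integrate the components $1$ and $\xi_1$ of $(\mathrm V_k)$ from $y=\infty$. By \eqref{flux}, this determines regular $q_k$ and $p_k$. Now $(\mathrm V_k)$ holds.

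\step{2.} By \eqref{hypbc}, the component $1$ of $(\mathrm B_k)$ prescribes $U_k'\cdot\vec n$. Lemma \ref{hyplem} gives $F_k$, and now $(\mathrm I_k)$ and $(\mathrm B_k)$ hold. By $(\mathrm I_{k-1})$, equation \eqref{int} then gives $F_{k+1}^\perp$. When $k=1$, these two steps yield $p_1=q_1=0$ and $U_1'\cdot\vec n=0$, which are the parity assumptions of Lemma \ref{vislem}.

\step{3.} The $\psi$-components of $(\mathrm V_{k+1})$ form the system \eqref{par}. The right side of $(\mathrm B_{k+1})$ contains only $\hat F_{k-1}$, so by \eqref{fick} its $\psi$-components prescribe $\p_y\alpha_k|_{y=0}$. Lemma \ref{parlem} gives $\alpha_k$, and hence $\bar F_k$ and $\bar F_{k+1}^\perp$.

\step{4.} The functions $\hat S_k$ and $g=F_k^0+\bar F_k^0$ are regular, and $(\mathrm B_k)$ is \eqref{solv}. Corollary \ref{corK} gives $\hat F_k$. This restores the induction hypothesis at $k+1$.
\end{proof}

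Polar coordinates are singular at the centre, so we cut off the viscous layer there. Put $F^a=F^{\rm in}+\bar F+\hat F$, where
\[
F^{\rm in}=\sum_{k=0}^N\e^kF_k,\qquad \bar F=\Upsilon(2z)\sum_{k=1}^N\e^k\bar F_k,\qquad \hat F=\Upsilon(\eta/d)\sum_{k=1}^N\e^k\hat F_k.
\]
The new cut-off acts only where $y\ge1/(4\e)$. Therefore \eqref{exp} reads
\begin{equation}\label{W}
W:=F^\e-F^a=\e^5F_R^\e+O(\e^5)\qquad\text{in }X_{\mathbf k},\text{ uniformly in }(t,x).
\end{equation}

\begin{Lemma}\label{res}
The function $F^a$ satisfies the specular condition. For $\cR=\cD F^a-\e^{-2}Q(F^a,F^a)$ we have, uniformly in $(t,x)$,
\[
|F^a-\mu|_{\mathbf k}\le C\e,\qquad |\cR|_{\mathbf k}\le C\e^5.
\]
\end{Lemma}

\begin{proof}
The boundary condition follows from \eqref{Euler} and \eqref{K}, and the first bound from Proposition \ref{prof}. Split $\cR$ into three brackets:
\[
\big[\cD F^{\rm in}-\e^{-2}Q(F^{\rm in},F^{\rm in})\big]+\big[\cD\bar F-\e^{-2}\cB(F^{\rm in}+\tfrac12\bar F,\bar F)\big]+\big[\cD\hat F-\e^{-2}\cB(F^{\rm in}+\bar F+\tfrac12\hat F,\hat F)\big].
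\]
In the third, $\cD=\e^{-2}\cT+\p_t-r^{-1}\xi_2\p_\phi$ by \eqref{polar}. So the only derivative of $\hat F_k$ in $(\eta,\xi)$ that occurs is $\cT\hat F_k$, which is given by \eqref{K}.

By the decay of the layers, the second bracket is $O(\e^5)$ where $y\ge\frac12\e^{-1/2}$, and the third is $O(\e^5)$ where $\eta\ge d/2$. In the remaining regions the relevant cut-offs equal one and $H=1/r$. There Taylor's formula gives
\begin{align*}
F^{\rm in}&=\sum_{i=0}^N\e^i\bar G_i+O\big((\e^{\fb+1}+\e^{N+1})\ip y^{\fb+1}\big),\\
F^{\rm in}+\bar F&=\sum_{i=0}^N\e^i\hat G_i+O\big((\e^{\fb+1}+\e^{N+1})\ip\eta^{\fb+1}\big),
\end{align*}
with $\bar G_0=\hat G_0=\mu_0$. The layers are $O(\e)$ and absorb the polynomial factors, so these errors contribute $O(\e^\fb+\e^N)$. In each bracket, the coefficient of $\e^{k-2}$ vanishes for $k\le N$, by \eqref{int}, \eqref{vis} and \eqref{K}--\eqref{Shat}. What is left is $O(\e^{N-1})$. Since $N\ge6$ and $\fb\ge5$, the lemma follows.
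\end{proof}

\subsection{$L^2$--$L^\infty$ estimate of the remainder}
The function $F^\e=F^a+W$ solves \eqref{BE} exactly when $W$ satisfies the specular condition and
\begin{equation}\label{Weq}
\cD W+\e^{-2}\cL_\mu W=\e^{-2}\cB(Z,W)-\cR,\qquad Z=F^a-\mu+\tfrac12W.
\end{equation}
From now on $M=\mu$, and the norms $\|\cdot\|$, $\|\cdot\|_\nu$ include integration over $B_1$. We write $[W]=\esssup_x|W|_{\mathbf k}$. By \eqref{TM},
\begin{equation}\label{gap}
\mu_M/\mu\le Ce^{-c|v|^2},\qquad\text{and hence}\qquad \|W\|_\nu\le C[W].
\end{equation}
The hypothesis of Theorem \ref{main} and \eqref{W} give $\|W(0)\|\le C\e^5$ and $[W(0)]\le C\e^2$.

\begin{Lemma}\label{apriori}
Let $W$ solve \eqref{Weq} on $[0,t_0]\subset[0,\tau]$ with $[W]\le2\e$. For small $\e$, and with $C$ independent of $t_0$,
\[
\|W(t)\|\le C\e^5,\qquad [W(t)]\le C[W(0)]+C\e^3\qquad(0\le t\le t_0).
\]
\end{Lemma}

\begin{proof}
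\step{1. The $L^2$ estimate,} as in \cite{GJJ}. Multiply \eqref{Weq} by $W/\mu$ and integrate. The boundary term vanishes, since $W$ and $\mu$ are specular. We have $|\cD\log\mu|\le C\ip v^3$ and $[Z]\le C\e$, and $\cB(Z,W)$ is microscopic. So \eqref{coer} and \eqref{bil} give
\[
\frac12\frac d{dt}\|W\|^2+\frac{c_0}{\e^2}\|W^\perp\|_\nu^2\le C\iint\ip v^3\frac{W^2}\mu\,dv\,dx+\frac C\e\|W\|_\nu\|W^\perp\|_\nu+C\e^5\|W\|.
\]
Split the integral at $\ip v^2=1/\e$ and use \eqref{gap} on the outer part. This bounds it by $C\|W\|^2+2\e^{-1}\|W^\perp\|_\nu^2+Ce^{-c/\e}$. Also $\|W\|_\nu\le C\|W\|+\|W^\perp\|_\nu$. After absorbing the terms in $W^\perp$, we obtain $\frac d{dt}\|W\|^2\le C\|W\|^2+C\e^{10}$. Gronwall's inequality gives the first bound.

\step{2. The $L^\infty$ estimate.} On $\R\times B_R\times\R^2$, with $R=\e^{-2}$, put
\[
h(t,x,v)=\mathbf 1_{\{0\le\e^2t\le t_0\}}\ip v^{\mathbf k}\mu_M^{-1/2}|W(\e^2t,\e^2x,v)|.
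\]
Duhamel's formula with the damping $\nu[\mu]$, Lemma \ref{ker} and \eqref{bil} give \eqref{sub}, with $\nu_*=\nu_0$ and
\[
h_*=[W(0)]+C\e\|h\|_{L^\infty}+C\e^7.
\]
The dilation multiplies $L^2$ norms by $\e^{-2}$. So the local integral in Lemma \ref{Linf} is at most $C\e^{-2}\sup_t\|W\|\le C\e^3$. Absorbing $C\e\|h\|_{L^\infty}$ gives the second bound for almost every $t$, and Duhamel's formula extends it to every $t$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} The profiles are given by Proposition \ref{prof}.

\step{1. Existence.} Suppose that $[W(t_1)]\le\e$. Consider the Duhamel map of \eqref{Weq}, with the damping $\nu[\mu]$, on the set $\{\sup_t[W]\le2\e\}$ over $[t_1,t_1+\delta\e^2]\cap[0,\tau]$. By Lemma \ref{ker} and \eqref{bil}, its values are bounded by $\e+C\delta\e+C\e^2$, and its Lipschitz constant is at most $C(\delta+\e)$. For a small fixed $\delta$ it is a contraction, so the solution extends over this interval. Lemma \ref{apriori} improves the bound there to $[W]\le C\e^2\le\e$. Starting from $t_1=0$, we reach $\tau$ in finitely many steps. Lemma \ref{apriori} and \eqref{W} then give \eqref{mainest}.

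\step{2. Nonnegativity and uniqueness.} Write $F=F^\e$. Since $[F-\mu]\le C\e$, we have $\nu[F]\ge0$. Let $\tilde F\in L^\infty([0,\tau]\times B_1;X_0)$ be a solution with the same data, and put $Y=F-\tilde F$ and $F_-=\max\{-F,0\}$. Then
\begin{align*}
(\e^2\cD+\nu[F])F&=Q^+(F,F)\ge-Q^+(F_-,|F|)-Q^+(|F|,F_-),\\
(\e^2\cD+\nu[F])Y&=Q^+(Y,F)+Q^+(\tilde F,Y)-\tilde F\nu[Y].
\end{align*}
Both $|F|$ and $|\tilde F|$ are bounded by a multiple of $\sqrt{\mu_M}$, a Maxwellian of temperature $2T_M$. Apply Lemma \ref{ker} to this Maxwellian with $w=e^{|v|^2/(8T_M)}$, and integrate along trajectories. The bounded function $\zeta(t)=\|w(F_-+|Y|)(t)\|_{L^\infty_{x,v}}$ then satisfies $\zeta(t)\le C_\e\int_0^t\zeta(s)\,ds$. Hence $\zeta=0$, that is, $F\ge0$ and $\tilde F=F$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{ker}}
In the gain integral write $u=v+\varrho\omega+s\omega^\perp$, so that $v'=v+\varrho\omega$ and $u'=v+s\omega^\perp$. In $Q^+(M,F)$, rotate $\omega$ by a right angle. This gives
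\[
Q^+(F,M)+Q^+(M,F)=2\int_{\mathbb S^1}\int_0^\infty F(v+\varrho\omega)\int_\R(\varrho+|s|)M(v+s\omega^\perp)\,ds\,d\varrho\,d\omega.
\]
Let $\fu$ be the mean velocity of $M$, and put $b=v\cdot\omega$. The kernel at the point $v+\varrho\omega$, and the ratio of the weights, are respectively at most
\[
C\frac{(1+\varrho)\ip v}\varrho e^{-(b-\fu\cdot\omega)^2/(2T)}\qquad\text{and}\qquad \frac{w(v)}{w(v+\varrho\omega)}\le C\ip\varrho^\beta e^{ab^2-a(b+\varrho)^2}.
\]
The quadratic form $(\frac1{2T}-a)b^2+a(b+\varrho)^2$ is positive definite, so the product is bounded by \eqref{kappa}. The weighted kernel of $M\nu[F]$ is at most $Ce^{-c|v|^2-c|u|^2}$, which is also bounded by \eqref{kappa}. Finally,
\[
\int\kappa(v,u)\,du\le C\ip v\int_{\mathbb S^1}e^{-c_1(v\cdot\omega)^2}d\omega\le C.
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{coll}}
The lower bound on $\nu[M]$ is immediate from its definition. The symmetry of $\cL_M$ and the estimate \eqref{coer} are classical; see \cite[Theorem 1.1]{Mo}, which covers every dimension at least two. The constant is uniform by translation and scaling.

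Write $(F,G,G')=\sqrt M(f,g,g')$. Since $M(v')M(u')=M(v)M(u)$,
\[
\ip{Q(F,G),G'/M}=\iiint|(v-u)\cdot\omega|\sqrt{M(u)}\,g'(v)\{f(v')g(u')-f(v)g(u)\}\,d\omega\,du\,dv.
\]
The first bound in \eqref{bil} follows from the Cauchy--Schwarz inequality, the change of variables $(v,u)\mapsto(v',u')$, and $|v-u|\le\ip v\ip u$. The second follows from $\mu_M(v')\mu_M(u')=\mu_M(v)\mu_M(u)$ and $\ip v\le\ip{v'}\ip{u'}$.

Next write $\cL_M=\nu[M](1-\tilde K)$. After conjugation by the weight of $X_\beta$, the kernel of $\tilde K$ is continuous off the diagonal and bounded by $C\kappa(v,u)/\ip v$. As a function of $v$ with values in $L^1_u$, it is therefore continuous and tends to zero at infinity. By the Arzel\`a--Ascoli theorem $\tilde K$ is compact on $X_\beta$, so $\cL_M:X_\beta\to X_{\beta-1}$ is Fredholm of index zero. Since $\|F\|_\nu\le C|F|_\beta$, \eqref{coer} shows that its kernel is the four-dimensional space $\operatorname{span}(\Psi M)$. Its range has codimension four and lies in $X_{\beta-1}^\perp$, so it equals $X_{\beta-1}^\perp$.

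The spaces $X_\beta^\perp$ do not depend on $M$. By \eqref{bil}, $\cL_M$ depends smoothly on the parameters of $M$, and hence so does its inverse. For a rotation $O$ of the velocity,
\[
Q(F,G)\circ O=Q(F\circ O,G\circ O),\qquad (\cL_M^{-1}S)\circ O=\cL_{M\circ O}^{-1}(S\circ O).
\]
Thus $\Omega$ acts as one more derivative in a parameter, and $Q$, $\cL_\mu^{-1}$ and $\cL_0^{-1}$ preserve regularity. \qed

\end{document}
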